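\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\n}{\vec n}
\newcommand{\e}{\vec e}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Ratio asymptotics for discrete multiple orthogonal polynomials with general weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study multiple orthogonal polynomials for the weights $e^{N(c_jx-V(x))}$, $1\le j\le r$, on the lattice $\mathbb Z/N$, where $r$ is arbitrary and $V$ need not be analytic. The zeros follow a constrained equilibrium measure. Our main result is a theorem of Rakhmanov type. If this measure has one regular band, then the nearest neighbor recurrence coefficients converge, and the ratio of neighboring polynomials tends to an algebraic function of degree $r+1$ and genus zero. One square integrable derivative of $V$ suffices. The proof rests on new asymptotics for Hermite--Pad\'e interpolation of exponentials at arbitrary real nodes.
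\end{abstract}

\section{Introduction}

Let $0<L\le\infty$ and $\Lambda_N=[0,L]\cap\frac1N\mathbb Z$. Orthogonal polynomials for a weight $e^{-NV}$ on $\Lambda_N$ have a general asymptotic theory. Their zeros are governed by an equilibrium problem with an upper constraint (Rakhmanov \cite{Rak}, Dragnev and Saff \cite{DS}). For analytic $V$ the strong asymptotics were found by Baik, Kriecherbauer, McLaughlin and Miller \cite{BKMM} and by Bleher and Liechty \cite{BL}. In particular, the recurrence coefficients converge if the equilibrium measure is regular and has one band. With several bands they usually oscillate.

We consider the corresponding multiple orthogonal polynomials. Fix $c_1<\cdots<c_r$. For a multi-index $\n$, let $P_{\n}=P_{\n,N}$ be the monic polynomial of degree $|\n|=n_1+\cdots+n_r$ with
\begin{equation}\label{orth}
\sum_{x\in\Lambda_N}P_{\n}(x)\,x^\ell\,e^{N(c_jx-V_N(x))}=0,\qquad 0\le\ell<n_j,\quad 1\le j\le r .
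\end{equation}
These polynomials satisfy the nearest neighbor recurrence relations \cite{VA11}
\begin{equation}\label{rec}
xP_{\n}=P_{\n+\e_k}+b_{\n,k}P_{\n}+\sum_{j=1}^ra_{\n,j}P_{\n-\e_j}.
\end{equation}
Throughout the paper the $V_N$ are continuous and converge to $V$ uniformly on bounded parts of $[0,L]$, and
\[ n_j/N\to q_j>0,\qquad t=q_1+\cdots+q_r<L. \]
If $L=\infty$ we also assume that $V_N(x)\ge(c_r+\varepsilon_0)x-C$ for some $\varepsilon_0>0$.

The choice $V_N(x)=N^{-1}\log\Gamma(Nx+1)-x\log N$ gives scaled multiple Charlier polynomials with parameters $Ne^{c_j}$. The multiple Kravchuk polynomials and the multiple Meixner polynomials of the first kind \cite{ACV} are also of the form \eqref{orth}. Ndayiragije and Van Assche \cite{NVA} obtained the ratio asymptotics and the zero distribution of multiple Charlier polynomials when at most one parameter grows with $N$. They predicted an algebraic limit of degree $r+1$ when all parameters grow. Van Assche \cite{VA16} proved that such a limit occurs whenever the zeros interlace and the coefficients in \eqref{rec} converge, with distinct limits for the $b_{\n,k}$. The results in \cite{AA,LVA} also start from the recurrence coefficients, as does the central limit theorem of Duits, Fahs and Kozhan \cite{DFK}.

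What remains is the problem that Rakhmanov's theorem solves for a single measure: to deduce this convergence from the weights, when no formula for the coefficients is available. There are such results for Nikishin systems \cite{ALR} and for Angelesco systems with analytic weights \cite{ADY}, but \eqref{orth} is of neither kind. Its continuous analogue is the random matrix model with external source. For that model, polynomial potentials with $r=2$ are studied in \cite{BDK,MS}. We know of no earlier ratio asymptotics for \eqref{orth} with $r\ge2$ and general $V$, even when $V$ is analytic.

Section 2 contains identities for the interpolation determinants of the exponentials. In Section 3 we show that the zeros have a limit distribution $\lambda$ for every continuous $V$. Section 4 gives the ratio asymptotics of the determinants. The main result is Theorem \ref{main} in Section 5: if $\lambda$ has one regular band and $V_N'\to V'$ locally in $L^2$ inside it, then $a_{\n,j}\to a_j$, $b_{\n,j}\to b_j$, and
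\[ \frac{P_{\n+\e_k}(z)}{P_{\n}(z)}\to\zeta(z)-b_k,\qquad\text{where}\quad z=\zeta+\sum_{j=1}^r\frac{a_j}{\zeta-b_j}. \]
The proof also gives the amplitude and frequency of $P_{\n}$ inside the band. Section 6 verifies the one-band hypothesis for an explicit class of weights.

\section{Some properties of the polynomials}

\subsection{Interpolation determinants}

Let $\mathcal U_{\n}$ be the span of the functions $y^\ell e^{Nc_jy}$ with $\ell<n_j$, ordered first by $j$ and then by $\ell$. A nonzero element of $\mathcal U_{\n}$ has fewer than $|\n|$ real zeros. For a list $X=(x_1,\dots,x_{|\n|})$ of real \emph{nodes}, let $Z_{\n}(X)$ be the determinant of these functions at the nodes, divided by the Vandermonde determinant $\Delta(X)$. It is a symmetric entire function of the nodes. By the Harish-Chandra--Itzykson--Zuber formula it is a positive constant times
\begin{equation}\label{hciz}
\widehat Z_{\n}(X)=\int_{U(|\n|)}\exp\bigl(N\operatorname{Tr}(U\operatorname{diag}(X)U^*\mathbf c)\bigr)\,dU ,
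\end{equation}
where the diagonal matrix $\mathbf c$ contains $c_j$ exactly $n_j$ times. In particular $Z_{\n}>0$.

We write $X+y$ and $X-x$ for adding and removing a node. For $x\in X$ and $y\in\mathbb R$ put
\[ u_j(y)=\frac{Z_{\n+\e_j}(X+y)}{Z_{\n}(X)},\qquad v_j(x)=\frac{Z_{\n-\e_j}(X-x)}{Z_{\n}(X)},\qquad K_{jk}=\frac{Z_{\n+\e_j-\e_k}(X)}{Z_{\n}(X)}, \]
\[ \tau_j(x,y)=\frac{v_j(x)u_j(y)}{\sum_kv_k(x)u_k(y)},\qquad \kappa_j(x,y)=\frac{\tau_j(x,x)}{\tau_j(x,y)} . \]
When necessary we write $u_j(y;\n,X)$.

\begin{lemma}
The following identities hold:
\begin{gather}
Z_{\n}(X-x+y)/Z_{\n}(X)=\textstyle\sum_jv_j(x)u_j(y),\label{I1}\\
u_j(y)u_k(y')-u_j(y')u_k(y)=(y'-y)\,Z_{\n+\e_j+\e_k}(X+y+y')/Z_{\n}(X)\quad(j<k),\label{I2}\\
\sum_iu_j(x_i)v_j(x_i)=n_j,\qquad \sum_iu_j(x_i)v_k(x_i)=N|c_j-c_k|K_{jk}\quad(j\ne k),\label{I3}\\
\frac{u_j'(y)}{u_j(y)}=Nc_j+\sum_i\frac{\kappa_j(x_i,y)-1}{y-x_i},\label{I4}\\
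\frac{\partial}{\partial x_i}\log u_j(y)=\frac{1-\kappa_j(x_i,y)}{y-x_i}.\label{I5}
\end{gather}
If $Y$ has $|\n|-1$ nodes, then, summing over the cyclic permutations of $y_1,y_2,y_3$,
\begin{equation}\label{I6}
\sum_{\rm cyc}(y_2-y_1)\,Z_{\n+\e_j}(Y+y_1+y_2)\,Z_{\n}(Y+y_3)=0 .
\end{equation}
\end{lemma}

\begin{proof}
By continuity we may take all points distinct. Put $\Pi(y)=\prod(y-x_i)$ and $\epsilon_j=(-1)^{n_{j+1}+\cdots+n_r}$. The function $Q_j=\Pi u_j$ lies in $\mathcal U_{\n+\e_j}$ and vanishes on $X$. Its coefficient of $y^{n_j}e^{Nc_jy}$ is $\epsilon_j$, and for $k\neq j$ its coefficient of $y^{n_k-1}e^{Nc_ky}$ is $\pm K_{jk}$. The Lagrange basis of $\mathcal U_{\n}$ is
\[ \ell_i(y)=\frac{\Pi(y)}{(y-x_i)\Pi'(x_i)}\,\frac{Z_{\n}(X-x_i+y)}{Z_{\n}(X)}, \]
and the coefficient of $y^{n_k-1}e^{Nc_ky}$ in $\ell_i$ is $\epsilon_kv_k(x_i)/\Pi'(x_i)$. Hence $(y-x_i)\Pi'(x_i)\ell_i-\sum_jv_j(x_i)Q_j$ lies in $\mathcal U_{\n}$ and vanishes on $X$. This gives \eqref{I1}.

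Next, $Q_j'-Nc_jQ_j$ lies in $\mathcal U_{\n}$, so it equals $\sum_i\Pi'(x_i)u_j(x_i)\ell_i$. This is \eqref{I4}, and its leading coefficients give \eqref{I3}, the signs being fixed by positivity.

Multiply \eqref{I2} by $\Pi(y')$. As functions of $y'$, both sides then lie in $\mathcal U_{\n+\e_j+\e_k}$, vanish on $X+y$, and have the same coefficient of $y'^{\,n_k}e^{Nc_ky'}$. So they are equal. The left side of \eqref{I6}, multiplied by $\prod_{x\in Y}(y_3-x)$, lies in $\mathcal U_{\n+\e_j}$ as a function of $y_3$ and vanishes on $Y+y_1+y_2$, so it is zero. Finally, take $Y=X-x_i$, $y_1=x_i$, $y_3=y$ in \eqref{I6} and differentiate at $y_2=x_i$ to get \eqref{I5}.
\end{proof}

By \eqref{I1}, the numbers $\theta_j(x)=u_j(x)v_j(x)$ add up to $1$, and
\begin{equation}\label{add}
\tau_j(x,y)=u_j(y;\n,X)\big/u_j(y;\n-\e_j,X-x).
\end{equation}

\subsection{The zeros}

We have $P_{\n}(z)=\EE\prod_{x\in X}(z-x)$ (see \cite{BK}), where $X$ is a random subset of $\Lambda_N$ with $|\n|$ points and
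\begin{equation}\label{ens}
\operatorname{Prob}(X)\ \propto\ \Delta(X)^2\,\widehat Z_{\n}(X)\prod_{x\in X}e^{-NV_N(x)} .
\end{equation}
The weights form an AT system. So the zeros of $P_{\n}$ are simple, lie in $(0,L)$, and interlace with those of $P_{\n+\e_k}$ \cite{ACV,HVA}.

Now let $X$ be the increasing list of the zeros of $P=P_{\n}$, and define the probability measure
\begin{equation}\label{sigma}
\sigma_N=\frac1N\sum_{y\in\Lambda_N}P(y)^2W(y)\,\delta_y,\qquad W(y)={\rm const}\cdot u_r(y;\n,X)\,e^{-NV_N(y)} .
\end{equation}
Orthogonality to $\ell_i$ gives
\begin{equation}\label{one}
\int\frac{\kappa_r(x_i,y)}{x_i-y}\,d\sigma_N(y)=0 .
\end{equation}
Orthogonality to the element of $\mathcal U_{\n-\e_r}$ that vanishes on $X-x_i-x_{i+1}$ gives
\begin{equation}\label{two}
\int\frac{u_r(y;\n-2\e_r,X-x_i-x_{i+1})}{u_r(y;\n,X)}\,\frac{d\sigma_N(y)}{(y-x_i)(y-x_{i+1})}=0 .
\end{equation}
Hence there is a lattice point strictly between any two zeros. We call this the \emph{separation} of the zeros.

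\section{Asymptotic distribution of the zeros}

Let $L<\infty$ and write $\nu_X=N^{-1}\sum_{x\in X}\delta_x$. We use two known results.
\begin{itemize}
\item (Guionnet and Zeitouni \cite{GZ}.) If the nodes lie in $[0,L]$ and $\nu_X\to\mu$ weakly, then $N^{-2}\log\widehat Z_{\n}(X)$ tends to a limit $\mathcal I(\mu)$ that depends only on $\mu$, the $c_j$ and the $q_j$.
\item (Skandera \cite{Sk}; see \cite[Section 6]{FP}.) Suppose that all maximal minors $D(X)$ of a matrix are positive. Merge two column sets $X,X'$ into one nondecreasing list, and let $X^o,X^e$ be its odd and even numbered entries. Then $D(X)D(X')\le D(X^o)D(X^e)$.
\end{itemize}
Let $\mathcal M$ be the set of measures on $[0,L]$ with mass $t$ and density at most $1$, and put
\[ \mathcal E(\mu)=\Sigma(\mu)+\mathcal I(\mu)-\int V\,d\mu,\qquad \Sigma(\mu)=\iint\log|x-y|\,d\mu(x)\,d\mu(y). \]
Functionals of this type were obtained for ensembles like \eqref{ens} by Guionnet and Ma\"\i da \cite{GM}.

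\begin{theorem}\label{zeros}
The functional $\mathcal E$ is strictly concave on $\mathcal M$. If $\lambda$ is its maximizer and $X$ is the set of zeros of $P_{\n}$, then $\nu_X\to\lambda$ weakly. For $L=\infty$ the same holds with $\lambda$ the maximizer on $[0,L']$, for any sufficiently large $L'$.
\end{theorem}

\begin{proof}
For subsets $X$ of $\Lambda_N$ with $\nu_X\to\mu$ we have $N^{-2}\log\Delta(X)^2\to\Sigma(\mu)$, because pairs at distance less than $\delta$ contribute $O(\delta|\log\delta|)$. Every $\mu\in\mathcal M$ is such a limit, and a diagonal argument shows that $\Sigma$ and $\mathcal I$ are continuous on $\mathcal M$. If $\nu_X\to\mu$ and $\nu_{X'}\to\mu'$, then $\nu_{X^o}$ and $\nu_{X^e}$ tend to $(\mu+\mu')/2$. So Skandera's inequality for $D=\Delta Z_{\n}$ shows that $\Sigma/2+\mathcal I$ is concave. Since $\Sigma$ is strictly concave, so is $\mathcal E$.

There are $e^{O(N)}$ subsets of $\Lambda_N$. Under \eqref{ens}, $\nu_X$ therefore lies outside a given neighborhood of $\lambda$ with probability at most $e^{-cN^2}$. For real $z>L$ the product $\prod(z-x)$ is positive and of size $e^{O(N)}$. Hence $N^{-1}\log P_{\n}(z)\to\int\log(z-x)\,d\lambda(x)$, which determines the limit of the zeros.

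Now let $L=\infty$. A monic polynomial of degree $|\n|-1$ has modulus at least $(|\n|-1)!\,(2N)^{1-|\n|}\ge e^{-CN}$ at one of the first $|\n|$ lattice points, as its highest difference shows. Suppose that the largest point $x$ of $X$ exceeds $t+1$, and move it to such a lattice point for the polynomial vanishing on $X-x$. By \eqref{hciz} we have $\partial_x\log\widehat Z_{\n}\le Nc_r$. It follows that
\[ \operatorname{Prob}(\max X=x)\le x^{2|\n|}e^{CN-\varepsilon_0Nx}. \]
So for large $L'$ and $N$, the polynomial $P^{L'}_{\n}$ of the lattice truncated at $L'$ satisfies
\begin{equation}\label{trunc}
|P_{\n}(z)-P^{L'}_{\n}(z)|\le(1+|z|)^{|\n|}e^{-\varepsilon_0NL'/2},\qquad z\in\mathbb C .
\end{equation}
Thus $P_{\n}/P_{\n}^{L'}\to1$ near $z=2i$ if $L'$ is large, and the two zero distributions have the same limit.
\end{proof}

\section{Asymptotics for the determinants}

In this section $L<\infty$ and $\lambda$ is any measure in $\mathcal M$. A sequence $(N,\n,X)$ with nodes in $[0,L]$ is \emph{admissible} if $N\to\infty$, $n_j/N\to q_j$ and $\nu_X\to\lambda$. Repeated nodes are allowed. The following condition prevents the $r$ exponentials from splitting into independent groups.

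\begin{itemize}
\item[(C)] For each $j<r$, either $\int|x-y|^{-1}d\lambda(y)=\infty$ at every $x$ with $\lambda([0,x])=q_1+\cdots+q_j$, or $c_{j+1}-c_j<(q_j+q_{j+1})/L$.
\end{itemize}
It holds, for instance, if the density of $\lambda$ is bounded below near these $r-1$ quantiles.

\begin{lemma}\label{ell}
Assume {\rm(C)}. If $N$ is large and $(\n/N,\nu_X)$ is close to $(\vec q,\lambda)$, then the following hold with uniform constants. The functions $\log(u_j/u_k)$ and $\log(v_j/v_k)$ are Lipschitz on $[0,L]$ and on $X$ respectively, and $\tau_j\ge c>0$. Consequently $\kappa_j\asymp1$, and $(\kappa_j(x,y)-1)/(y-x)$ is bounded.
\end{lemma}

\begin{proof}
Apply \eqref{I1} with the index $\n+\e_l$ and the nodes $X+y'$:
\[ Z_{\n+\e_l}(X+y)\,Z_{\n+\e_l}(X+y')=\sum_jZ_{\n+\e_l-\e_j}(X)\,Z_{\n+\e_l+\e_j}(X+y+y'). \]
Keep one term $j\ne l$ and use \eqref{I2}. This shows that $f_{jl}=K_{lj}u_j/u_l$ is $1$-Lipschitz, decreasing if $j<l$ and increasing if $j>l$. The same argument with two nodes removed shows that $K_{jl}v_j/v_l$ has these properties on $X$. In particular $\theta_l/\theta_j$ is increasing for $j<l$. By \eqref{I3},
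\begin{equation}\label{mass}
\int\theta_j\,d\nu_X=\frac{n_j}N,\qquad \int\frac{\theta_j}{f_{jl}}\,d\nu_X=|c_l-c_j| .
\end{equation}
Hence the $f_{jl}$ are uniformly bounded on $[0,L]$.

Let $l=j+1$ and $w=K_{jl}K_{lj}=f_{jl}f_{lj}$. We claim that $w$ is bounded below. If not, there is an admissible sequence along which $w\to0$, $f_{jl}\to f$, $f_{lj}\to g$ and $\theta_k\nu_X\to\lambda_k$ for all $k$. Since $fg=0$, there is $x_*$ such that $f=0$ to the right of $x_*$ and $g=0$ to its left. By \eqref{mass}, $\lambda_j$ lives on $[0,x_*]$ and $\lambda_l$ on $[x_*,L]$. So $0<x_*<L$, and $f,g\le|x-x_*|$. Fatou's lemma gives
\begin{equation}\label{fatou}
\int\frac{d\lambda_j(x)}{|x-x_*|}\le c_l-c_j,\qquad\int\frac{d\lambda_l(x)}{|x-x_*|}\le c_l-c_j .
\end{equation}
Thus $q_j+q_l\le L(c_l-c_j)$, which excludes the second alternative in (C).

For some $\delta>0$ there is a node below $x_*-\delta$ at which $\theta_j\ge\delta$. By monotonicity, $\theta_k\le\theta_j/\delta$ above $x_*-\delta$ for all $k\le j$. In the same way $\theta_k\le\theta_l/\delta$ below $x_*+\delta$ for all $k\ge l$. Therefore $\lambda([0,x_*])=q_1+\cdots+q_j$, and $\lambda\le(r/\delta)(\lambda_j+\lambda_l)$ near $x_*$. Now \eqref{fatou} excludes the first alternative too. This proves the claim.

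If $f>0$ and $w/f$ are both $1$-Lipschitz, then $\log f$ is $w^{-1/2}$-Lipschitz. This gives the Lipschitz bounds. As $\sum_k\theta_k=1$, each $\log\theta_j$ then has bounded oscillation, and \eqref{mass} gives $\theta_j\ge c$. The other assertions follow, since $\kappa_j(x,x)=1$.
\end{proof}

\begin{lemma}\label{psi}
Assume {\rm(C)}. There is $\Psi\in C^1[0,L]$ such that $u_r'/(Nu_r)\to\Psi'$ uniformly along every admissible sequence. For every measure $\mu$ of mass $t$ on $[0,L]$,
\begin{equation}\label{gat}
\mathcal I((1-\epsilon)\lambda+\epsilon\mu)=\mathcal I(\lambda)+\epsilon\int\Psi\,d(\mu-\lambda)+O(\epsilon^2),\qquad\epsilon\downarrow0 .
\end{equation}
\end{lemma}

\begin{proof}
The terms of the sum in \eqref{I4} are bounded, and Lipschitz in $y$ away from $x_i$. Since $\lambda$ has no atoms, $u_r'/(Nu_r)$ converges uniformly along a subsequence to a continuous function $\Psi'$. Move about $\epsilon tN$ nodes, distributed as $\epsilon\lambda$, one at a time to positions distributed as $\epsilon\mu$. By \eqref{I1}, a move from $x$ to $y$ changes $\log Z_{\n}$ by $\log u_r(y)-\log u_r(x)+O(1)$. By \eqref{I5} it changes $\log u_r$ by $O(1)$. Summing over the moves gives \eqref{gat}. The choice $\mu=t\delta_y$ shows that $\Psi'$ does not depend on the subsequence.
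\end{proof}

The next theorem describes Hermite--Pad\'e interpolation of exponentials at real nodes whose spread is proportional to the degree. For $r=2$ and complex nodes that spread more slowly, see Claeys and Wielonsky \cite{CW}.

\begin{theorem}\label{det}
Assume {\rm(C)}, and let $\supp\lambda$ be an interval. There is a rational function
\[ F(w)=w-\sum_{j<r}\frac{A_j}{w-B_j},\qquad A_j>0,\quad B_1>\cdots>B_{r-1}, \]
depending only on $\lambda$, the $c_j$ and the $q_j$, with the following properties. Let $\omega(x)$ be the largest solution of $F(\omega)=x$, and put
\[ \Omega(x,y)=\frac{\omega(x)-\omega(y)}{x-y},\qquad U_j=\frac{\sqrt{A_j}}{\omega-B_j}\quad(j<r),\qquad U_r=1 . \]
Along every admissible sequence, and for nodes $x^{(N)}\to x\in\supp\lambda$,
\begin{equation}\label{taulim}
\tau_j(x^{(N)},y)\to\Omega(x,y)\,U_j(x)\,U_j(y)
\end{equation}
uniformly for $y\in[0,L]$. Moreover
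\begin{gather}
q_j=\int\frac{A_j\,\omega'\,d\lambda}{(\omega-B_j)^2},\qquad c_r-c_j=\int\frac{\omega'\,d\lambda}{\omega-B_j}\qquad(j<r),\label{mrs}\\
\Psi'(y)=c_r+\int\Bigl(\frac{\omega'(x)}{\omega(y)-\omega(x)}-\frac1{y-x}\Bigr)d\lambda(x).\label{Psi}
\end{gather}
\end{theorem}

\begin{proof}
Extend each $\log(v_j/v_r)$ to $[0,L]$ with the same Lipschitz constant. By Lemma \ref{ell} we can choose constants $d_j=d_j(N)$ and a subsequence so that $d_ju_j/u_r$ and $v_j/(d_jv_r)$ converge uniformly to positive functions. For now, call these limits $U_j$ and $\widehat U_j$, and let $\tau_j$, $\kappa_j$ also denote the resulting limits. Divide \eqref{I4} by $N$. Since $\log(u_j/u_r)$ is Lipschitz, we get
\begin{equation}\label{eig}
c_j+\int\frac{\kappa_j(x,y)-1}{y-x}\,d\lambda(x)=\Psi'(y)\qquad\text{for every }j .
\end{equation}

\emph{Step 1: a symmetry.} Fix $y_1<y_2<y_3$ in $\supp\lambda$. We can move nodes by a total distance $o(1)$ so that the multiplicity of each $y_a$ in $X$ tends to infinity. By \eqref{I5} and the identity $v_j(x)=1/u_j(x;\n-\e_j,X-x)$, this does not change the limits on $\supp\lambda$.

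For $m\in\mathbb Z^3$ let $X_m$ be $X$ with $m_a$ further copies of $y_a$, where a negative $m_a$ means removal. The points $m$ with coordinate sum $-1$, $0$ and $1$ are the black vertices, the faces and the white vertices of a hexagonal graph. For $a<a'$, an edge of \emph{type} $aa'$ joins the black vertex $b$ to $b+\e_a+\e_{a'}$. On this edge put
\[ J_j=(y_{a'}-y_a)\,\frac{Z_{\n-\e_j}(X_b)\,Z_{\n+\e_j}(X_{b+\e_a+\e_{a'}})}{Z_{\n}(X_{b+\e_a})\,Z_{\n}(X_{b+\e_{a'}})} . \]
This is $(y_{a'}-y_a)\tau_j(y_a,y_{a'})$ for the nodes $X_{b+\e_a}$. So along a subsequence $J_j$ converges on every edge, and the limits lie between two positive constants. They have three properties.
\begin{itemize}
\item[(i)] At each vertex, $J_j$ on the edge of type $13$ is the sum of $J_j$ on the other two edges.
\item[(ii)] $\sum_jJ_j$ depends only on the type of the edge.
\item[(iii)] $\log(J_j/J_r)$ is a function of the black end plus a function of the white end.
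\end{itemize}
Property (i) is \eqref{I6}, with index $\n$ at black vertices and $\n-\e_j$ at white vertices. Property (ii) is $\sum_j\tau_j=1$, and (iii) follows from the definition. By Lemma \ref{liou} at the end of this section, each $J_j$ depends only on the type. Hence the limit $\tau_j$ is symmetric on $\supp\lambda$, and
\begin{equation}\label{coc}
(y_3-y_1)\tau_j(y_1,y_3)=(y_2-y_1)\tau_j(y_1,y_2)+(y_3-y_2)\tau_j(y_2,y_3).
\end{equation}

\emph{Step 2: the limit on $\supp\lambda$.} By symmetry $\widehat U_j/U_j$ is constant there, and we choose $d_j$ to make it $1$. By \eqref{coc} with $j=r$, the function $\tau_r(x,y)=1/\sum_kU_k(x)U_k(y)$ is the divided difference of an increasing function $\omega$. For $j<r$, divide \eqref{coc} by $U_j(y_1)U_j(y_2)U_j(y_3)$. The result says that $1/U_j$ is an affine function of $\omega$.

For $j<k$ the quotient $U_k/U_j$ is nondecreasing. It is not constant, since otherwise $\kappa_j=\kappa_k$ on $\supp\lambda$ and \eqref{eig} would give $c_j=c_k$. Hence $U_j=\sqrt{A_j}/(\omega-B_j)$ with $\omega>B_1>\cdots>B_{r-1}$. The formula for $\tau_r$ now reads $x-y=F(\omega(x))-F(\omega(y))$. We fix the additive constant in $\omega$ so that $F(\omega(x))=x$.

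\emph{Step 3: the limit off $\supp\lambda$.} For the explicit functions in the statement and $j<r$,
\begin{equation}\label{kap}
\frac{\kappa_j(x,y)}{y-x}=\frac{\omega'(x)}{\omega(y)-\omega(x)}+\frac{\omega'(x)}{\omega(x)-B_j},
\end{equation}
and for $j=r$ the last term is absent. So \eqref{mass}, together with \eqref{eig} for $y\in\supp\lambda$, gives \eqref{mrs}. For $y\notin\supp\lambda$, equation \eqref{eig} says that the limit $(U_j(y))_j$ is a positive eigenvector of the symmetric matrix
\[ \Bigl(c_j\delta_{jk}+\int\frac{\omega'(x)U_j(x)U_k(x)}{y-x}\,d\lambda(x)\Bigr)_{j,k}. \]
By \eqref{mrs} and \eqref{kap}, so is the explicit vector. The off-diagonal entries have one sign because $\supp\lambda$ is an interval. By the Perron--Frobenius theorem the two vectors agree. This proves \eqref{taulim} and \eqref{Psi} along the subsequence.

\emph{Step 4: uniqueness.} Let $F$ and $\widetilde F$ come from two subsequences. Put $Y(w)=c_r+\int\omega'\,d\lambda/(w-\omega)$, and define $\widetilde Y$ likewise. Then $Y(B_j)=c_j$ and $Y(\infty)=c_r$. The right side of \eqref{Psi} is real analytic on $\mathbb R$, and by Lemma \ref{psi} it is the same for both subsequences. Hence $Y=\widetilde Y\circ\chi$ near $\infty$, where $\chi=\widetilde F^{-1}\circ F=w+O(1/w)$.

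Continue the algebraic function $\chi$ within the upper half-plane. Its values stay in that half-plane, and the identity $Y=\widetilde Y\circ\chi$ persists. When $w$ returns to $\infty$, $\chi$ tends to $\infty$ or to some $\widetilde B_j$. The latter is impossible because $c_j\neq c_r$. So $\chi$ is single valued, and by symmetry so is its inverse. An automorphism of the half-plane of the form $w+O(1/w)$ is the identity. Thus $F=\widetilde F$.
\end{proof}

It remains to prove the Liouville theorem used in Step 1. The argument is a discrete form of the monotonicity method of Lasry and Lions \cite{LL}.

\begin{lemma}\label{liou}
Let $J_1,\dots,J_r$ be functions on the edges of the hexagonal graph that lie between two positive constants and satisfy {\rm(i)--(iii)}. Then each $J_j$ depends only on the type of the edge.
\end{lemma}

\begin{proof}
Orient the edges from black to white. For a function $H$ on the faces, let $dH(e)$ be its value to the left of $e$ minus its value to the right. By (i) there is $H_j$ with $dH_j=J_j$ on the types $12$ and $23$, and $dH_j=-J_j$ on the type $13$. Let a prime denote a fixed translation. The functions $D_j=H_j-H_j'$ are bounded. By (ii) their sum is constant, and we subtract this constant from $D_r$.

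Let $e^*$ be the edge of type $13$ at the black end of $e$. Put $p_j(e)=J_j(e)/J_j(e^*)$ and $a_j=\log(p_j/p_j')$. Let $\chi\ge0$ be a finitely supported function on the faces. Then $d(\chi^2D_j)$ sums to zero around each vertex, so by (iii) it is orthogonal to $a_j-a_r$. Since $\sum_jD_j=0$,
\[ \sum_j\sum_ed(\chi^2D_j)(e)\,a_j(e)=0 . \]
Let $\chi_b$ and $o_b$ be the maximum and the oscillation of $\chi$ on the three faces at a black vertex $b$. For $e\ni b$ we have $d(\chi^2D_j)(e)=\chi_b^2\,dD_j(e)+O(\chi_bo_b)$. Also $a_j(e^*)=0$, and on the other two edges at $b$ both $p_j$ and $p_j'$ are probability vectors. Summing over these two edges,
\[ \sum dD_j\,a_j=J_j(e^*)\sum p_j\log\frac{p_j}{p_j'}+J_j'(e^*)\sum p_j'\log\frac{p_j'}{p_j}\ \ge\ c\sum a_j^2 . \]
The Cauchy--Schwarz inequality now gives
\[ \sum_b\chi_b^2\sum_{j,\,e\ni b}a_j(e)^2\le C\sum_bo_b^2 . \]
In two dimensions a logarithmic cutoff makes the right side arbitrarily small, with $\chi=1$ on any given finite set. So $a_j=0$, which means that $p_j$ is translation invariant. The same holds with the colors exchanged. On the edges of type $13$, $\log J_j$ is therefore an affine function of the position. Being bounded, it is constant.
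\end{proof}

\section{Ratio asymptotics}

Let $\lambda$ be the measure of Theorem \ref{zeros}, let $\rho$ be its density, and put $p(x)=\int\log|x-y|\,d\lambda(y)$. We say that $\lambda$ has \emph{one regular band} $E=[\alpha,\beta]$, where $\alpha<\beta$, if the following two conditions hold.
\begin{itemize}
\item[(H1)] $0<\rho<1$ almost everywhere on $E$. Each of $[0,\alpha)$ and $(\beta,L]$ is empty, void ($\rho=0$) or saturated ($\rho=1$). Condition (C) holds.
\item[(H2)] For a suitable additive constant in $\Psi$, the function $\varphi=2p+\Psi-V$ is zero on $E$, negative on void intervals and positive on saturated intervals.
\end{itemize}
If $L=\infty$ we require this on $[0,L']$ for all large $L'$. By \eqref{gat}, (H2) is the variational condition for $\mathcal E$ with strict inequalities. By concavity, a measure in $\mathcal M$ that satisfies (H1) and (H2) is automatically the maximizer. So every measurable density as in (H1) occurs: choose a continuous $\varphi$ as in (H2) and take $V=2p+\Psi-\varphi$.

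The limit of the ratios is constructed as follows. Cut the $z$-sphere along $E$ and the $w$-sphere along $\omega(E)$, with $\omega$ as in Theorem \ref{det}, and glue them crosswise by $w=\omega(z)$. This gives a Riemann surface $\mathcal R$ of genus zero. With $z=F(w)$ on the second piece, $z$ is a meromorphic function of degree $r+1$ on $\mathcal R$. Let $\zeta$ be the conformal map of $\mathcal R$ onto the sphere with $\zeta=z+O(1/z)$ at infinity on the first piece. Let $b_j$ be its value at $w=B_j$, where $B_r=\infty$. Then
\begin{equation}\label{curve}
z=\zeta+\sum_{j=1}^r\frac{a_j}{\zeta-b_j},
\end{equation}
and this defines the $a_j$.

\begin{theorem}\label{main}
Suppose that $\lambda$ has one regular band $[\alpha,\beta]$, that the $V_N$ are locally absolutely continuous on $(\alpha,\beta)$, and that $V_N'\to V'$ in $L^2_{\rm loc}(\alpha,\beta)$. Then for $1\le k\le r$
\begin{equation}\label{ratio}
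\lim_{N\to\infty}\frac{P_{\n+\e_k}(z)}{P_{\n}(z)}=\zeta(z)-b_k
\end{equation}
uniformly on compact subsets of $\mathbb C\setminus\supp\lambda$, with $\zeta$ taken on the first piece of $\mathcal R$. Moreover
\begin{equation}\label{coef}
a_{\n,j}\to a_j>0,\qquad b_{\n,j}\to b_j,\qquad b_1<\cdots<b_r .
\end{equation}
\end{theorem}

The proof uses three lemmas, which we state now and prove at the end of the section. In them $L<\infty$, the hypotheses of the theorem hold, and $P,W,\sigma_N$ are as in \eqref{sigma}. The zeros of $P$ form an admissible sequence by Theorem \ref{zeros}.

\begin{lemma}\label{loc}
We have $N^{-1}\log W\to\Psi-V$ uniformly on $[0,L]$. Let $K\subset[0,L]\setminus E$ be compact. Then $\sigma_N(K)$ is exponentially small, and for large $N$ the void part of $K$ contains no zeros of $P$. In the saturated part of $K$, each zero is exponentially close to a lattice point, and each lattice point is exponentially close to exactly one zero.
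\end{lemma}

Inside the band we use limits of entire functions, in the spirit of Lubinsky \cite{Lub}, taken at a random point. Let $x$ be uniformly distributed on a compact interval $I\subset(\alpha,\beta)$, and let $[x]=\lfloor Nx\rfloor/N$. Limits in law are always taken jointly with $x$. As the law of $x$ is fixed, they also hold jointly with any measurable function of $x$.

\begin{lemma}\label{micro}
The random entire functions $f_N(s)=P([x]+s/N)\,W([x])^{1/2}e^{-p'(x)s}$ are tight. Every limit in law has the form $\mathcal A(x)\cos(\pi\rho(x)s+\vartheta)$, where $\vartheta$ is a random real phase and
\[ \mathcal A(x)^2=\frac{2\,\omega'(x)}{\pi\sqrt{(\omega(x)-\omega(\alpha))(\omega(\beta)-\omega(x))}} . \]
\end{lemma}

The third lemma passes from this scale back to boundary values. It is a form of the value distribution argument of Breimesser and Pearson \cite{BP}; see also Remling \cite{Rem}.

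\begin{lemma}\label{jen}
Let $g_N$ be analytic in the upper half-plane, with $\im g_N\le0$ and $g_N\to g$ locally uniformly. Suppose that $g_N([x]+s/N)\to\mathfrak g(s)$ in law. Then for $a,y>0$
\begin{equation}\label{jensen}
\int_0^1\EE\bigl[e^{-ia\mathfrak g(\xi+iy)}\mid x\bigr]\,d\xi=e^{-iag(x+i0)} .
\end{equation}
If $\mathfrak g(iy)$ has almost surely a finite limit as $y\to\infty$, and the real part of this limit is a function of $x$, then the limit equals $g(x+i0)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Let $L<\infty$ first. Mark the objects that belong to $\n+\e_k$ with a plus sign, so that the zeros satisfy $x_0^+<x_1<x_1^+<\cdots<x_{|\n|}<x^+_{|\n|}$. Put
\[ h_N(z)=\frac{P^+(z)}{P(z)},\qquad R_N(w)=\frac{\prod_i(w-\omega(x_i^+))}{\prod_i(w-\omega(x_i))} . \]
Both map the upper half-plane to itself, and their reciprocals are Stieltjes transforms of probability measures. Pass to a subsequence with $h_N\to h$ and $R_N\to R$. By Lemma \ref{loc}, zeros and poles away from $E$ cancel in exponentially close pairs. So $h$ is analytic and zero-free in $\mathbb C\setminus E$, and $R$ is analytic and zero-free in $\mathbb C\setminus\omega(E)$.

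\emph{Step 1: comparison of the weights.} Since $\sum_{i\ge1}(x_i^+-x_i)\le L$, the function
\[ \Theta_N(z)=\frac{R_N(\omega(z))}{h_N(z)}=\Omega(x_0^+,z)\prod_{i\ge1}\frac{\Omega(x_i^+,z)}{\Omega(x_i,z)} \]
has a bounded analytic logarithm in a fixed neighborhood of $[0,L]$. So $\Theta_N\to\Theta$, with $\Theta>0$ on $[0,L]$.

We pass from $u_r(y;\n,X)$ to $u_r(y;\n+\e_k,X^+)$ in three stages. First add the node $x_0^+$ and raise the index by $\e_r$. By \eqref{add} and \eqref{taulim}, this multiplies $u_r$ by $\Omega(x_0^+,y)+o(1)$. Next move each $x_i$ to $x_i^+$. All nodes stay within $o(1)$ of $\supp\lambda$. The derivative \eqref{I5} is bounded, and by \eqref{kap} it equals $\partial_{x_i}\log\Omega(x_i,y)+o(1)$ uniformly away from $x_i=y$. Finally, $u_r(y;\n+\e_k,X^+)$ is a constant multiple of $u_k(y;\n+\e_r,X^+)$, which contributes the factor $U_k(y)$. So there are constants $\gamma_N$ such that, uniformly on $[0,L]$,
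\begin{equation}\label{WW}
W^+/W=\gamma_N\,U_k\,\Theta\,(1+o(1)).
\end{equation}

\emph{Step 2: a boundary relation.} We have
\[ f_N^+(s)/f_N(s)=h_N([x]+s/N)\,\bigl(W^+([x])/W([x])\bigr)^{1/2}. \]
By Kolmogorov's weak type inequality for Stieltjes transforms, both $h_N([x]+i/N)$ and its reciprocal are tight. Lemma \ref{micro} then shows that $\gamma_N\to\gamma\in(0,\infty)$ along a subsequence. In any joint limit $f^+$ and $f$ have the same amplitude and frequency, so $f^+(iy)/f(iy)$ tends to a number of modulus one. Lemma \ref{jen} with $g_N=-\log h_N$ gives
\[ \gamma\,U_k(x)\,\Theta(x)\,|h(x+i0)|^2=1\qquad\text{a.e.\ on }E . \]
Since $\Theta(x)h(x+i0)=R(\omega(x)+i0)$, this means that
\begin{equation}\label{glue}
h(x\mp i0)=\widehat h(\omega(x)\pm i0),\qquad \widehat h(w)=\begin{cases}C\,(w-B_k)/R(w),&k<r,\\ C/R(w),&k=r,\end{cases}
\end{equation}
with $C>0$. Because $B_k<\omega(\alpha)$, the function $\widehat h$ is a real constant plus the Stieltjes transform of a positive measure on $\omega(E)$.

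\emph{Step 3: identification of the limit.} Let $H$ be $h$ on the first piece of $\mathcal R$ and $\widehat h$ on the second. Then $0<\arg H<\pi$ on the upper $z$-half-plane and on the lower $w$-half-plane. So $\log H$ is locally in the Hardy class $H^2$ on both sides of the seam, and by \eqref{glue} it is analytic across it. The same holds for the other seam.

In a real local coordinate at $\alpha$ or $\beta$, $\im H$ has a fixed sign on each half of a punctured disc. So $H$ has at most a simple pole there. But $h$ is positive and increasing on $(\beta,\infty)$, and negative and increasing on $(-\infty,\alpha)$. It stays bounded as $z\downarrow\beta$ and as $z\uparrow\alpha$, so these poles are absent. The only pole of $H$ is thus $z=\infty$ on the first piece, where $H=z+O(1)$. Since $H$ vanishes at $w=B_k$, we obtain $H=\zeta-b_k$.

This limit does not depend on the subsequence, which proves \eqref{ratio}. On the real $w$-axis outside $\omega(E)$, $\widehat h$ decreases and $F$ increases. Hence $b_1<\cdots<b_r$ and $a_j>0$.

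\emph{Step 4: the coefficients, and $L=\infty$.} The expansion $h_N=z-b_{\n,k}+O(1/z)$ gives $b_{\n,k}\to b_k$. Divide \eqref{rec} by $P_{\n}$ and apply \eqref{ratio} also to the indices $\n-\e_j$:
\[ \sum_ja_{\n,j}\Bigl(\frac1{\zeta(z)-b_j}+o(1)\Bigr)=\sum_j\frac{a_j}{\zeta(z)-b_j}+o(1). \]
Take $r$ different values of $z$. A Cauchy matrix is invertible, so $a_{\n,j}\to a_j$.

If $L=\infty$, then $|P^{L'}_{\n}|\ge\delta^{|\n|}$ for large $N$ on a given compact subset of $\mathbb C\setminus\supp\lambda$, with $\delta>0$ independent of $L'$. For large $L'$, the estimate \eqref{trunc} therefore transfers \eqref{ratio} to $P_{\n}$. By Cauchy's inequality it also transfers the limit of $b_{\n,k}$, which is a difference of two subleading coefficients. The limit of $a_{\n,j}$ follows as before.
\end{proof}

\begin{proof}[Proof of Lemma \ref{loc}]
Put $p_N(y)=N^{-1}\log|P(y+i/N)|$ and $\varphi_N=2p_N+N^{-1}\log W$. By separation, $p_N\to p$ uniformly on $[0,L]$. So $\varphi_N-\varphi-\ell_N\to0$ uniformly for some constants $\ell_N$. Separation also gives
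\begin{equation}\label{dd}
N\sigma_N(\{y\})\asymp e^{N\varphi_N(y)}d(y)^2,\qquad d(y)=\prod_i\min(1,N|y-x_i|),\qquad y\in\Lambda_N ,
\end{equation}
where at most two factors of $d(y)$ differ from $1$.

Since $\lambda(E)<\beta-\alpha$, some lattice point of $E$ has no zero within distance $1/(2N)$. Hence $\limsup\ell_N\le0$. Now use \eqref{two} for two consecutive zeros in $E$. Its first factor is $\asymp1$ by \eqref{add}. If $\ell_N\le-\delta$ along a subsequence, then by \eqref{dd} both $\sigma_N((x_i,x_{i+1}))$ and the negative part of the integral tend to zero. The positive part then stays bounded below, which is impossible. So $\ell_N\to0$.

On the void part of $K$, \eqref{dd} shows that $\sigma_N$ is exponentially small. At a lattice point $y$ of the saturated part it shows that the nearest zero $x_i$ is exponentially close. Then \eqref{one} gives $\sigma_N(\{y\})\le CN|x_i-y|$, which is exponentially small too.

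Let $x_i$ be any zero in $K$ and $y$ the nearest lattice point. In \eqref{one}, the lattice points near $E$ contribute an amount of fixed sign that is bounded away from zero. All other points except $y$ contribute $o(1)$. Hence $\sigma_N(\{y\})\ge c|x_i-y|>0$, and $x_i$ lies between $y$ and $E$. In a void interval this contradicts \eqref{dd}. In a saturated interval it shows that $|x_i-y|$ is exponentially small. By separation, only one such zero can lie on that side of $y$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{jen}]
The functions $e^{-iag_N(z+iy/N)}$ are bounded by $1$ and converge to $e^{-iag(z)}$ in the upper half-plane. So their boundary values converge weak-$*$ in $L^\infty(\mathbb R)$. Testing against continuous functions on $I$ gives \eqref{jensen}. Now let $y\to\infty$, and write the limit of $\mathfrak g$ as $g_0(x)-i\eta$. Then $\EE[e^{-a\eta}\mid x]=e^{-ia(g(x+i0)-g_0(x))}$ for all $a>0$. The left side is positive, so $\operatorname{Re}g(x+i0)=g_0(x)$. The cases $a=1,2$ show that $e^{-\eta}$ has conditional variance zero, and the claim follows.
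\end{proof}

\begin{proof}[Proof of Lemma \ref{micro}]
\emph{Step 1: compactness.} By separation, the imaginary part of $P'/(NP)$ is bounded for $\im z\ge1/N$, and that of $\log(P(z+1/N)/P(z))$ is bounded for $\im z>0$. These imaginary parts are also bounded in $L^1$ on horizontal lines. As the Hilbert transform is bounded on $L^2$, both functions are uniformly bounded in $L^2$ on those lines. The Stieltjes transform $S_N(z)=\int d\sigma_N(y)/(z-y)$ is uniformly bounded in weak $L^1$ on horizontal lines.

Analytic maps between half-planes that are bounded at one point form a normal family, and $|f_N(s)|$ increases with $|\im s|$. So along a subsequence $\sigma_N\to\sigma$, and the following converge jointly in law:
\begin{itemize}
\item $N\varphi_N([x])=\log|f_N(i)|^2\to\Phi\in[-\infty,\infty]$;
\item $f_N/|f_N(i)|\to f^0$, a real entire function whose zeros are the limits of the points $s_i=N(x_i-[x])$;
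\item $M_N(m)=N\sigma_N(\{[x]+m/N\})\to M(m)<\infty$ for $m\in\mathbb Z$, since $\EE M_N(m)\le C$;
\item $S_N([x]+s/N)\to\mathfrak S(s)$, which is analytic except for simple poles at integers $m$, with residues $M(m)$.
\end{itemize}
By Lemma \ref{psi} and the hypothesis on $V_N'$, we have $(N^{-1}\log W)'\to\Psi'-V'=-2p'$ in $L^2_{\rm loc}(\alpha,\beta)$. Hence $M_N(m)=(1+o(1))f_N(m)^2$ in probability. By Skorokhod's theorem we may assume that all these limits hold almost surely. The shift $x\mapsto x+1/N$ changes the law of $x$ by $O(1/N)$. So, given $x$, the limit objects are stationary under $s\mapsto s+1$.

\emph{Step 2: a function that vanishes at the zeros.} By Lemma \ref{loc}, $\sigma$ is a probability measure on $E$. Let $S$ be its Stieltjes transform, and put
\[ \widehat S(w)=\int\frac{d\sigma(y)}{w-\omega(y)},\qquad g(x)=\int\Bigl(\frac{\omega'(x)}{\omega(x)-\omega(y)}-\frac1{x-y}\Bigr)d\sigma(y),\qquad T(s)=\mathfrak S(s)+g(x). \]
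Then $T_0(x):=S(x+i0)+g(x)=\omega'(x)\widehat S(\omega(x)+i0)$ is nonzero almost everywhere. By \eqref{jensen},
\[ \int_0^1\EE[e^{-iaT(\xi+i)}\mid x]\,d\xi=e^{-iaT_0(x)} . \]
Average over $0<a<a_0$ and let $a_0\to\infty$. This shows that $T\not\equiv0$ almost surely.

Almost surely $x$ is not an atom of $\sigma$. Then \eqref{one}, \eqref{taulim} and Lemma \ref{ell} give $S_N(x_i)+g(x)\to0$ for zeros $x_i\to x$. On the event $\Phi<\infty$ put $f=e^{\Phi/2}f^0$, so that $M(m)=f(m)^2$. With the convention $0/0=0$, the function
\[ S_N([x]+s/N)+g(x)-f_N(s)\sum_{|m|\le m_0}\frac{M_N(m)}{f_N(m)(s-m)} \]
is analytic for $|s|<m_0+1$, and its values at the $s_i$ tend to zero. So in that disc
\begin{equation}\label{van}
T(s)-f(s)\sum_{|m|\le m_0}\frac{f(m)}{s-m}\quad\text{is analytic and vanishes at the zeros of }f^0 .
\end{equation}

Suppose that $\Phi<\infty$ and $M\equiv0$. Then $T$ is real entire with $\im T\le0$ in the upper half-plane. So it is affine, and by stationarity it is constant. As $T\not\equiv0$, \eqref{van} shows that $f^0$ has no zeros. This has two consequences.
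\begin{itemize}
\item If $\Phi=-\infty$, then $f^0$ has no zeros.
\item If $\Phi$ is finite, then the zeros of $f$ are simple. Indeed, two zeros $s_i,s_{i+1}$ can merge only at an integer $m$ between them. The only negative term in \eqref{two}, divided by $N$, is then of size $M_N(m)/|(m-s_i)(m-s_{i+1})|\to0$. This would force $M\equiv0$.
\end{itemize}
If $\Phi=+\infty$, then $f^0$ vanishes on $\mathbb Z$, because the $M(m)$ are finite.

\emph{Step 3: $\Phi$ is finite.} Let $\rho_N$ be the Poisson integral of $\nu_X$ at height $1/N$, and let $|D|=(-d^2/dx^2)^{1/2}$. Then $|D|(p_N-p)=-\pi(\rho_N-\rho)$. On $I$ we have $\varphi_N=2(p_N-p)+\epsilon_N$, where $\epsilon_N\to0$ in the Sobolev space $W^{1,2}(I)$. Extend $\epsilon_N$ so that it tends to zero in $W^{1,2}(\mathbb R)$, and put $\psi_N=2(p_N-p)+\epsilon_N$. Then $\psi_N\to0$ in $L^1(dx/(1+x^2))$.

Let $h:[-\infty,\infty]\to[-1,1]$ be continuous and nondecreasing, and put $\Gamma_N(u)=\int_0^uh(Nv)\,dv$. Since $\Gamma_N$ is convex, $\Gamma_N'(\psi_N)|D|\psi_N\ge|D|\Gamma_N(\psi_N)$; see \cite{CC}. Also $|\Gamma_N(u)|\le|u|$. So for smooth $\chi\ge0$ supported in $I$,
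\[ \int\chi\,h(N\psi_N)\,|D|\psi_N\,dx\ \ge\ \int\Gamma_N(\psi_N)\,|D|\chi\,dx\ \to\ 0 . \]
This gives $\limsup\int\chi\,h(N\varphi_N)(\rho_N-\rho)\,dx\le0$. In the limit,
\[ \EE\Bigl[\chi(x)\int_0^1h\bigl(\Phi+\log|f^0(\xi+i)|^2\bigr)\bigl(\varrho(\xi)-\rho(x)\bigr)\,d\xi\Bigr]\le0 , \]
where $\varrho$ is the Poisson integral at height $1$ of the counting measure of the zeros of $f^0$. (Its tails are uniformly small by separation.)

Let $h$ tend to the indicator of $\{+\infty\}$. On the event $\Phi=+\infty$ we have $\int_0^1\varrho\ge1>\rho(x)$, so this event has probability zero. Then let $h$ tend to minus the indicator of $\{-\infty\}$. On the event $\Phi=-\infty$ we have $\varrho=0<\rho(x)$, so this event has probability zero too. In particular the $f_N$ are tight.

\emph{Step 4: the growth of $f$.} For $\im s>1$, $f'/f$ is the Poisson integral of its values on $\im s=1$. This is true for finite $N$, and it passes to the limit by the $L^2$ bound of Step 1. By the ergodic theorem, $f'/f$ tends to its mean over that line as $\im s\to\infty$ in a vertical strip. The real part of the mean is $\lim m^{-1}\log|f(m+i)|$, which is zero by stationarity. Lemma \ref{jen} with $g_N=P'/(NP)$ now gives
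\begin{equation}\label{slope}
f'(s)/f(s)\to-i\pi\rho(x),\qquad\im s\to+\infty .
\end{equation}

\emph{Step 5: a difference equation.} By \eqref{van}, $T/f$ is analytic except for simple poles at integers $m$, with residues $f(m)$. Hence the poles cancel in
\[ \mathcal N_l(s)=T(s)\frac{f(s+l)}{f(s)}-T(s+l)\frac{f(s)}{f(s+l)},\qquad l=1,2, \]
as they do in the Nekrasov equations of \cite{BGG}. So $\mathcal N_l$ is real entire. By the bounds of Step 1 and Fatou's lemma, the integral of $\log^+|\mathcal N_l|$ over a unit square has uniformly bounded expectation. Apply the sub-mean value inequality on large discs, and Fatou's lemma again. It follows that $\mathcal N_l$ is almost surely bounded, and hence a real constant.

Since $\log T$ has bounded imaginary part, $T(iy+l)/T(iy)\to1$ as $y\to\infty$. Write $\rho=\rho(x)$. By \eqref{slope},
\[ \mathcal N_l=T(iy)\bigl(-2i\sin(\pi\rho l)+o(1)\bigr). \]
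As $0<\rho<1$, the case $l=1$ shows that $T(iy)$ has a purely imaginary limit. By Lemma \ref{jen} this limit is $T_0(x)\neq0$. Thus $\mathcal N_1\ne0$ and $\mathcal N_2=2\cos(\pi\rho)\,\mathcal N_1$. The definition of the constants $\mathcal N_l$ implies $\mathcal N_1\,(f(s+1)+f(s-1))=\mathcal N_2f(s)$, so
\[ f(s+1)+f(s-1)=2\cos(\pi\rho)f(s). \]
The entire functions $e^{\pm i\pi\rho s}\bigl(f(s+1)-e^{\pm i\pi\rho}f(s)\bigr)$ therefore have period $1$. By \eqref{slope} they grow at most like $e^{(2\pi\rho+o(1))|\im s|}$. Since $\rho<1$ they are constant, and $f(s)=\mathcal A\cos(\pi\rho s+\vartheta)$.

It remains to find $\mathcal A$. The residues $f(m)^2$ of $T$ have mean $\mathcal A^2/2$, so $T_0(x)=T(i\infty)=-i\pi\mathcal A^2/2$. As $I$ is arbitrary, $\arg\widehat S(w+i0)=-\pi/2$ almost everywhere on $\omega(E)$. This argument is $0$ to the right of $\omega(E)$ and $-\pi$ to its left. Therefore
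\[ \widehat S(w)=\bigl((w-\omega(\alpha))(w-\omega(\beta))\bigr)^{-1/2}, \]
which gives the stated value of $\mathcal A^2$.
\end{proof}

\section{An explicit class of weights}

The next result covers potentials that lie between the constant one and the Kravchuk potential $x\log x+(L-x)\log(L-x)$ in the sense of convexity.

\begin{theorem}
Let $L<\infty$ and $V\in C[0,L]\cap C^3(0,L)$, and suppose that
\[ 0\le V''(x)\le\frac1x+\frac1{L-x},\qquad c_{j+1}-c_j<\frac{q_j+q_{j+1}}L\quad(1\le j<r). \]
Then $\lambda$ has one regular band. In particular \eqref{ratio} and \eqref{coef} hold for $V_N=V$.
\end{theorem}

\begin{proof}
Condition (C) holds. Let $\lambda^*=dx-\lambda$ on $[0,L]$. By \eqref{gat} and the maximality of $\lambda$, the constant in $\Psi$ can be chosen so that $\varphi\ge0$ on $\supp\lambda$ and $\varphi\le0$ on $\supp\lambda^*$.

Take an admissible sequence with distinct nodes in $\supp\lambda$, and let $Q_r=\Pi u_r$ as in Section 2. For real $a$, the function $Q_r'-aQ_r\in\mathcal U_{\n+\e_r}$ has at most $|\n|$ zeros, and it has an odd number of them between consecutive nodes. So $Q_r'/Q_r$ is injective, and hence decreasing, on each component of $\mathbb R\setminus X$. In the limit, $p+\Psi$ is concave on each component of $[0,L]\setminus\supp\lambda$. Thus $\varphi$ is strictly concave there. It is also nonpositive there, and it vanishes at endpoints that belong to $\supp\lambda$. Hence $\supp\lambda$ is an interval and $\varphi<0$ outside it.

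Now Theorem \ref{det} applies. Extend $\rho$ and $\widehat\rho=\rho\circ\omega^{-1}$ by zero. If $\rho$ has a H\"older continuous derivative near $x\in(0,L)$, then \eqref{Psi} gives
\[ \varphi''(x)={\rm p.v.}\!\int_{\mathbb R}\frac{\rho(x)-\rho(y)}{(x-y)^2}\,dy+\omega'(x)\,{\rm p.v.}\!\int_{\mathbb R}\frac{\rho(x)-\widehat\rho(w)}{(\omega(x)-w)^2}\,dw-V''(x). \]
This is negative if $\rho(x)=0$. It is positive if $\rho(x)=1$, since the first integral is then at least $1/x+1/(L-x)$. So $\varphi$ is strictly convex off $\supp\lambda^*$. As before, $\supp\lambda^*$ is an interval and $\varphi>0$ outside it.

Let $[\alpha,\beta]$ be the intersection of the two supports. If $\alpha=\beta$, then $\rho$ is the indicator of $[0,\alpha]$ or of $[\alpha,L]$. Then $\varphi'$ tends to $+\infty$ or to $-\infty$ at $\alpha$, respectively, which contradicts the signs of $\varphi$. So $\alpha<\beta$. On $(\alpha,\beta)$ the Hilbert transform $p'=(V'-\Psi')/2$ of $\rho$ is $C^2$, so $\rho$ has a locally H\"older continuous derivative there. Since $\varphi''=0$ on $(\alpha,\beta)$, we conclude that $0<\rho<1$ on this interval.
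\end{proof}

\section{Concluding remarks}

We have derived the convergence of the nearest neighbor recurrence coefficients from the weights alone, for any number of weights and without analyticity. The limits \eqref{coef} are the hypothesis of the central limit theorem for varying systems in \cite{DFK}. That theorem therefore applies to polynomial linear statistics of the ensembles \eqref{ens} with one regular band.

Some restriction on the bands is needed, because for $r=1$ the coefficients usually oscillate when there are several \cite{BKMM}. For $r\ge2$, however, a single band is not necessary: the scaled multiple Charlier coefficients converge also when the zeros split into several groups. For general weights we expect this to happen when (C) fails and each resulting group of exponentials has one band of its own. We have not proved this. Our method also leaves open the phase $\vartheta$ in Lemma \ref{micro} and the behavior near $\alpha$ and $\beta$, which are needed for strong asymptotics.

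\end{document}
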